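\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\q}{\mathsf{q}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\Csum}{C_{\mathrm{sum}}}
\newcommand{\Rsum}{R_{\mathrm{sum}}}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Constant Gap for Per-Base-Station
Successive Interference Cancellation with Limited Backhaul}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Zhou and Yu on the uplink
of a Wyner soft-handoff network with $L$ base-stations and
finite-capacity backhaul links. The theorem states that, under weak
interference, per-base-station Wyner-Ziv compression with successive
interference cancellation (SIC) comes within $L-\frac12$ bits of the sum
capacity. The information that any code delivers through a base-station
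is limited both by the backhaul and by the received power. Adding these
two inequalities, with the quantization noise level as a weight, bounds
the loss of SIC at that base-station. The proof selects no cut and needs
neither a case analysis nor decode-and-forward. It also lowers the gap to
$\frac{L-1}{2}\log 3+\frac12$ bits, and shows at the same time that
$L-\frac12$ bits is attained without Wyner-Ziv coding.
\end{abstract}

\section{Introduction}

In a dense cellular network, much of what a base-station receives comes
from users in other cells. A central processor with access to all
base-stations can decode those users and remove their signals. When the
backhaul links to the processor have finite capacity, each base-station
must first compress its observation, and some rate is lost.

Zhou and Yu \cite{ZY13} proposed a particularly light receiver for this
setting, called per-base-station successive interference cancellation
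(SIC). Each user is decoded from the quantized signal of its own
base-station alone, with the help of the messages decoded earlier. Their
main capacity result is that this receiver is optimal to within a constant
gap for a Wyner soft-handoff model. The purpose of this paper is to
simplify the proof of that result.

\subsection{Related Work}

The linear cellular model goes back to Wyner \cite{Wyner94}, and its
soft-handoff version is analyzed in \cite{SZS07}. Sanderovich et al.\
\cite{SSPS09} study both models with finite backhaul, using
compress-and-forward relaying \cite{CEG79} and joint decoding.
Constant-gap results for general relay networks appear in
\cite{ADT11,LKEC11}. For the multicell uplink, such results are obtained
in \cite{YZY14} under a total backhaul constraint, and in
\cite{ZXYC16,GHK19} under individual constraints. In particular,
\cite{GHK19} proves a sum-rate gap of at most $L/2$ bits for $L$ users and
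$L$ base-stations. The receivers in these works combine the quantized
signals of several base-stations, so their guarantees do not transfer to
per-base-station SIC.

For per-base-station SIC, the only earlier proof known to us is the
original one. Under weak interference, \cite[Theorem~3]{ZY13} gives a gap
of $L-\frac12$ bits with Wyner-Ziv coding \cite{WZ76}. The proof solves
for the quantization noise levels to obtain closed-form rates, invokes the
cut-set bound, and selects a cut by a threshold test at each base-station.
It estimates the loss separately on the two sides of the cut. It then
splits into two cases according to the side on which the last
base-station lies, and in one of them switches that base-station to
decode-and-forward. Repeating the estimates without Wyner-Ziv coding gives
a gap of $\frac12(1+\log3)L-\frac12$ bits \cite[Theorem~4]{ZY13}, a
constant credited there to Yuhan Zhou.

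\subsection{Main Results}

This paper obtains both theorems, with smaller gaps, from a single
inequality. At each base-station there are two elementary upper bounds on
the information delivered. Selecting a cut amounts to keeping one bound
and discarding the other. We add the two instead, weighting them by the
quantization noise power and the background noise power. The sum has the
same form as the SIC rate, so the two can be compared at once, without
solving for the quantization noise level.

The model, the scheme and its rates are those of \cite{ZY13}, as is the
idea of comparing rates one base-station at a time. The two upper bounds
are standard. What is new is the way they are combined, and the resulting
constants. No result of \cite{ZY13} is assumed. The only coding theorem
needed is the classical compress-and-forward theorem, on which
\cite{ZY13} also relies.

\subsection{Organization of the Paper}

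Section~II defines the channel. Section~III recalls the scheme and derives
its rates. Section~IV proves the constant gap, and Section~V concludes.

\section{Channel Model}

Signals are real, logarithms are in base two, and the background noise
power is normalized to one. In the Wyner soft-handoff model,
base-station $i$ receives
\begin{equation}\label{eq:model}
Y_i=h_{ii}X_i+h_{i+1,i}X_{i+1}+Z_i,\qquad i=1,\dots,L,
\end{equation}
where the $Z_i\sim\mathcal N(0,1)$ are independent across base-stations
and time, and the middle term is absent for $i=L$.

In a code of length $n$, user $i$ maps a uniform message $W_i$ to a
codeword $X_i^n$ of average power at most $P_i$. The messages are
independent. Base-station $i$ maps $Y_i^n$ to an index $M_i$ taking at
most $2^{nC_i}$ values, and the central processor estimates
$W=(W_1,\dots,W_L)$ from $M_1,\dots,M_L$. The sum capacity $\Csum$ is the
supremum of the sum rates attainable with vanishing error probability.

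The signal, interference and total powers at base-station $i$ are denoted
by
\begin{gather*}
\SNR_i=h_{ii}^2P_i,\qquad \INR_i=h_{i+1,i}^2P_{i+1},\\
T_i=1+\SNR_i+\INR_i,
\end{gather*}
with $\INR_L=0$. Our $\INR_i$ is the $\INR_{i+1,i}$ of \cite{ZY13}. The
interference is called \emph{weak} if $\INR_i\le\SNR_i$ for all $i<L$.

\section{Per-Base-Station SIC Schemes}

\subsection{Compress-and-Forward}

We use the theorem of Cover and El Gamal \cite[Theorem~6]{CEG79} in its
standard Gaussian random-coding form, for a relay with a noiseless link to
the destination; see also \cite[Section~16.7]{EK11}.

\begin{lemma}[Compress-and-forward]\label{lem:cf}
Let $X,A,Z,e$ be independent zero-mean Gaussian variables, and let
$Y=hX+A+Z$ and $\hat Y=Y+e$. A sender uses a random codebook with i.i.d.\
entries distributed as $X$. A relay observes $Y^n$, where $A^n$ and $Z^n$
are i.i.d. The destination observes $A^n$ and receives $nC$ bits from the
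relay. If $I(Y;\hat Y|A)\le C$, then quantization with Wyner-Ziv binning
supports every rate below $I(X;\hat Y|A)$, with error probability tending
to zero on average over the codebooks. If $I(Y;\hat Y)\le C$, the same
holds without binning.
\end{lemma}

\subsection{SIC With and Without Wyner-Ziv Coding}

The scheme of \cite{ZY13} decodes the users in the order $L,L-1,\dots,1$.
User $i$ is decoded from the quantized version of $Y_i$, with the codeword
of user $i+1$ as side information. The two variants of the scheme differ
only in the variance that the quantizer has to describe, namely
\begin{equation}\label{eq:V}
V_i=\begin{cases}
1+\SNR_i & \text{with Wyner-Ziv coding},\\
T_i & \text{without Wyner-Ziv coding}.
\end{cases}
\end{equation}
The quantization noise level $\q_i$ is the one that fills the backhaul
link:
\begin{equation}\label{eq:q}
2^{2C_i}=\frac{\q_i+V_i}{\q_i}.
\end{equation}

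\begin{lemma}\label{lem:rate}
Either variant of per-base-station SIC achieves the sum rate
$\Rsum=\sum_iR_i$, where
\begin{equation}\label{eq:R}
2^{2R_i}=\frac{\q_i+1+\SNR_i}{\q_i+1}.
\end{equation}
If $C_i=0$, this is read as $\q_i=\infty$ and $R_i=0$.
\end{lemma}

\begin{IEEEproof}
Draw independent Gaussian codebooks with powers $P_i$. A user of rate zero
has a single codeword and needs no decoding. Averaged over the codebooks,
the transmitted words are independent i.i.d.\ sequences. The stage for
user $i$, when supplied with the true $X_{i+1}^n$, is therefore the
setting of Lemma~\ref{lem:cf} with $A=h_{i+1,i}X_{i+1}$ and
$e\sim\mathcal N(0,\q_i)$. Since $V_i$ is $\mathrm{Var}(Y_i|A)$ in the
first variant and $\mathrm{Var}(Y_i)$ in the second, (\ref{eq:q}) is the
required backhaul condition. The rate $I(X_i;\hat Y_i|A)$ is given by
(\ref{eq:R}). The actual decoder fails only if one of these $L$ aided
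stages fails, so its error probability vanishes. As usual, the power
constraints are met by reducing each $P_i$ slightly and replacing any
codeword of excessive power by zero.
\end{IEEEproof}

These are the rates of \cite[Section~IV]{ZY13}. Eliminating $\q_i$ gives
the closed forms stated there, which will not be needed.

\section{Approximate Optimality in the Wyner Model}

The next theorem contains Theorems~3 and~4 of \cite{ZY13}.

\begin{theo}\label{thm:gap}
For all channel gains and backhaul capacities, both variants of
per-base-station SIC satisfy
\begin{equation}\label{eq:gap}
\Csum-\Rsum\le\sum_{i=1}^L\frac12\log\frac{V_i+T_i}{1+\SNR_i}.
\end{equation}
Under weak interference, the gap is thus at most
$\frac{L-1}{2}\log3+\frac12\le L-\frac12$ bits with Wyner-Ziv coding, and
at most $L-\frac12$ bits without it.
\end{theo}

\begin{IEEEproof}
Take any code of length $n$, sum rate $\rho$ and error probability
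$\epsilon$, and put $u_i=\frac1nI(W;M_i)$. Given $W$, the index $M_i$
depends only on $Z_i^n$, so the indices are conditionally independent. By
Fano's inequality,
\begin{align}
(1-\epsilon)n\rho-1&\le I(W;M_1,\dots,M_L)\nonumber\\
&\le\sum_i\bigl(H(M_i)-H(M_i|W)\bigr)=n\sum_iu_i.\label{eq:fano}
\end{align}

The backhaul gives $nu_i\le H(M_i)\le nC_i$. The terms of (\ref{eq:model})
are independent, so the entries of $Y_i^n$ have average variance at most
$T_i$. Data processing and the Gaussian maximum-entropy bound then give
$nu_i\le h(Y_i^n)-h(Z_i^n)\le\frac n2\log T_i$. By (\ref{eq:q}), these two
bounds read
\[
\q_i\,2^{2u_i}\le\q_i+V_i
\qquad\text{and}\qquad
2^{2u_i}\le T_i .
\]
Add them, and divide by $(\q_i+1)2^{2R_i}=\q_i+1+\SNR_i$:
\begin{equation}\label{eq:key}
2^{2(u_i-R_i)}\le\frac{\q_i+V_i+T_i}{\q_i+1+\SNR_i}
\le\frac{V_i+T_i}{1+\SNR_i}.
\end{equation}
The last step holds because $V_i+T_i\ge1+\SNR_i$. (If $C_i=0$, then
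$u_i=R_i=0$ and the final bound is trivial.) Take logarithms, substitute
into (\ref{eq:fano}), and let $n\to\infty$ and $\epsilon\to0$. This proves
(\ref{eq:gap}).

Weak interference implies $T_i\le2(1+\SNR_i)$. By (\ref{eq:V}), the last
ratio in (\ref{eq:key}) is then at most $3$ with Wyner-Ziv coding and at
most $4$ without it. For $i=L$ it equals $2$. The stated gaps follow.
\end{IEEEproof}

We close this section with three remarks, none of which is used above.

First, \cite{ZY13} allows the last base-station to decode and forward at
rate $\min\{C_L,\frac12\log T_L\}$. This rate is at least $u_L$, so the
option removes the last term of (\ref{eq:gap}) and lowers both gaps by a
further half bit.

Second, the proof needs only that all interferers at base-station $i$ are
decoded before user $i$. Theorem~\ref{thm:gap} therefore holds for every
network with $h_{ji}=0$ for $j<i$. One takes $A=\sum_{j>i}h_{ji}X_j$ and
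lets $\INR_i$ be its power.

Third, (\ref{eq:gap}) is asymptotically tight in the absence of
interference, where its right side is $L/2$. Let $2^{2C_i}=1+\SNR_i$.
Decoding at the base-stations then gives $\Csum=\sum_iC_i$, whereas
$\q_i=1$ and
\[
C_i-R_i=\frac12\log\frac{2+2\,\SNR_i}{2+\SNR_i}\longrightarrow\frac12
\quad\text{as }\SNR_i\to\infty .
\]
We do not claim that the weak-interference constants in
Theorem~\ref{thm:gap} are the best possible.

\section{Conclusion}

The approximate optimality of per-base-station SIC in the Wyner model
follows from adding the backhaul bound and the received-power bound at
each base-station. This one step replaces the choice of a cut and the case
analysis, and it treats the schemes with and without Wyner-Ziv coding
together. Under weak interference, it bounds their losses by
$\frac12\log3\approx0.79$ bit and one bit per base-station, respectively.

\end{document}
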